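\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}

\newcommand{\bbZ}{\mathbb Z}
\newcommand{\E}{\mathsf E}
\newcommand{\sfL}{\mathsf L}
\newcommand{\sfe}{\mathsf e}
\newcommand{\sff}{\mathsf f}
\newcommand{\sfg}{\mathsf g}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\hb}{\hat\beta}
\newcommand{\hbn}{\hat\beta_{\min}}
\newcommand{\hbm}{\hat\beta_{\max}}
\newcommand{\MM}{\mathcal M^h_{N,\boldsymbol{\hat\beta}}}

\title[A martingale proof of the independence threshold]{A martingale proof of the independence threshold for collision times of planar random walks}
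\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider $h$ independent simple random walks of length $N$ on $\bbZ^2$. Liu recently proved that the joint moment generating function of their normalised pairwise collision times factorises asymptotically when $h=o((\log N)^{1/3})$, and that it ceases to do so when $h$ reaches this order. We give a short, self-contained proof. We multiply the Doob martingales of the individual pairs and correct the product by terms involving three walks. The upper and lower bounds then differ only in the choice of a sign. The argument covers all subcritical parameters and all $h$ up to a small multiple of $\log N$.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give an elementary proof of a theorem of Liu \cite{Liu}, which determines how many planar random walks one can take before the correlations between their pairwise collision times show up in exponential moments.

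Let $S^1,\dots,S^h$ be independent simple symmetric random walks on $\bbZ^2$ with $S^i_0=0$, and let $\Pi_h$ be the set of two-element subsets of $\{1,\dots,h\}$. Write $L=\log N$. For $\sfe=\{i,j\}\in\Pi_h$ and parameters $\boldsymbol{\hat\beta}=(\hb_\sfe)_{\sfe\in\Pi_h}$, put
\[
 \sfL^\sfe_n:=\sum_{k=1}^n\ind_{\{S^i_k=S^j_k\}},
 \qquad
 \MM:=\E\Big[\exp\Big(\sum_{\sfe\in\Pi_h}\frac{\pi\hb_\sfe}{L}\,\sfL^\sfe_N\Big)\Big].
\]
Erd\H os and Taylor \cite{ET} showed that $\pi\sfL^\sfe_N/L$ has a standard exponential limit law. For a fixed number of walks, the limits belonging to different pairs are independent.

\begin{theoremA}[Lygkonis--Zygouras \cite{LZ}]
If $h$ and the parameters $\hb_\sfe\in(0,1)$ do not depend on $N$, then $\MM\to\prod_\sfe(1-\hb_\sfe)^{-1}$.
\end{theoremA}

For growing $h$, the leading order of $\log\MM$ was found in work on directed polymers.

\begin{theoremB}[Cosco--Zeitouni \cite{CZ1,CZ2}, Cosco--Nakajima \cite{CN}]
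Let $\hb_\sfe\equiv\hb\in(0,1)$, and suppose that $\binom h2\le\alpha\frac{1-\hb}{\hb}L$ for a fixed $\alpha<1$. Then $\MM=(1-\hb)^{-\binom h2(1+o(1))}$.
\end{theoremB}

For equal parameters, Liu and Xie \cite{LX} obtain the lower bound from Gaussian convexity, which shows that $\MM$ is at least the product of the one-pair moments. These results do not decide whether the ratio of the two sides in Theorem~A tends to one. That question is answered by the next two theorems. From now on we fix constants
\[
 0<\hbn\le\hbm<1
\]
and assume that every $\hb_\sfe$, which may depend on $N$, lies in $[\hbn,\hbm]$.

\begin{theorem}[Independence regime]\label{thm:ind}
If $h=h_N=o(L^{1/3})$, then
\[
 \lim_{N\to\infty}\MM\prod_{\sfe\in\Pi_h}(1-\hb_\sfe)=1.
\]
\end{theorem}

\begin{theorem}[Dependence regime]\label{thm:dep}
There is $c_0=c_0(\hbn,\hbm)>0$ with the following property. If $\lambda L^{1/3}\le h_N\le c_0L$ for some $\lambda>0$ and all large $N$, then
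\[
 \liminf_{N\to\infty}\MM\prod_{\sfe\in\Pi_h}(1-\hb_\sfe)>1.
\]
\end{theorem}

Both are due to Liu \cite[Theorems 1.1 and 1.2]{Liu}, under the further assumptions that $\hbm$ is at most a constant smaller than $1/288$ and, in Theorem~\ref{thm:dep}, that $h=o(\sqrt{L/\log L})$. We derive them from a single estimate.

\begin{theorem}[Upper and lower bounds]\label{thm:main}
There are $c_0,c,C>0$, depending only on $\hbn$ and $\hbm$, such that for $2\le h\le c_0L$,
\begin{equation}\label{eq:main}
 c\,\frac{h^3}{L}-C\,\frac{h^2}{L}
 \;\le\;
 \log\Big(\MM\prod_{\sfe\in\Pi_h}(1-\hb_\sfe)\Big)
 \;\le\;
 C\,\frac{h^3}{L}.
\end{equation}
\end{theorem}

In the setting of Theorem~\ref{thm:ind} both bounds tend to zero. In that of Theorem~\ref{thm:dep} the lower bound is eventually at least $c\lambda^3/2$. Estimate \eqref{eq:main} also contains the quantitative results \cite[Theorems 1.3 and 1.4]{Liu}, whose errors in the exponent are $O(h^3/L+h^6/L^2)$ from above and $O(h^2\log L/L)$ from below.

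\subsection{Proof strategy}
Each pair $\sfe$ has a Doob martingale $M^\sfe$ with terminal value $\exp(\pi\hb_\sfe\sfL^\sfe_N/L)$. Its relative increments are explicit and of size $O(1/L)$ (Section~\ref{sec:pair}). The main reason why $\prod_\sfe M^\sfe$ is not a martingale is that two pairs may share a walk. Call two such pairs a \emph{wedge}. There are about $h^3/2$ wedges, and each creates a drift whose expected total is positive and of order $1/L$ (Section~\ref{sec:wedge}). To replace the random drift by its expectation, we add the martingale increments of the total drift to the exponent. The errors this produces are at most $O(h/L)$ times a weight $\phi$ which already dominates the drift. Shifting the drift by this small multiple of $\phi$, in one direction or the other, gives a supermartingale and a submartingale (Section~\ref{sec:proof}).

The role of wedges in the correction $h^3/L$ was identified in \cite{Liu}. There the upper bound is proved by removing multiple collisions, expanding in collision diagrams and comparing integrals over randomly shifted simplices, with the moment bounds of \cite{CZ1} as an input. The lower bound has a separate proof, based on a local limit theorem in growing dimension and on determinant inequalities. We need none of these steps. Our only outside inputs are Stirling's formula and the classical central limit theorem.

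The devices we use have well-known ancestors. A product of two-body solutions which leaves a three-body remainder is Jastrow's ansatz from many-body quantum mechanics \cite{Jas}. Removing a drift by a corrector is the idea of the perturbed test function method \cite{PSV}. Lemma~\ref{lem:product} is a relative of Suen's inequality \cite{Jan}, and is proved by adding one factor at a time, in the manner of Boppana and Spencer \cite{BS}. The renewal computation for one pair is standard; see \cite{CZ1,Liu}.

\subsection{Connection to directed polymers}
Let $Z_N$ be the normalised partition function of the planar directed polymer in a standard Gaussian environment, at inverse temperature $b\sqrt{\pi/L}$ with $0<b<1$. Integrating out the environment shows that its $h$-th moment equals $\MM$ with $\hb_\sfe\equiv b^2$. Theorem~\ref{thm:main} therefore gives
\[
 \mathbb E[Z_N^h]=(1-b^2)^{-\binom h2(1+O(h/L))},\qquad 2\le h\le c_0L,
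\]
which extends Theorem~B to all $h=o(\log N)$. The range $h\le c_0L$ is optimal up to the constant. Indeed, all the walks coincide up to time $N$ with probability $4^{-N(h-1)}$, and this event alone makes the moment exponentially large in $N$ once $h/L$ is large; see \cite[Theorem 1.3]{CZ2}.

\subsection{Declaration on the use of AI}
The proofs and the text of this paper were produced by an AI system.

\section{Collisions of a single pair}\label{sec:pair}

In this section we compute the martingale of one pair. Throughout, $c$, $C$ and the constants in $O(\cdot)$ depend only on $\hbn$ and $\hbm$, and their values may vary. The constant $c_0\le1$ is chosen last. Since $L\ge2/c_0$, we may assume that $N$ is large. Let $\cF_n$ be the $\sigma$-field generated by the walks up to time $n$.

The map $(x_1,x_2)\mapsto(x_1+x_2,x_1-x_2)$ preserves collisions. We may therefore take the steps to be uniform on $\{-1,1\}^2$, so that the two coordinates of each walk are independent simple random walks on $\bbZ$. Write $p_k(z)=q_k(z_1)q_k(z_2)$ for the law of $S^i_k$. The following standard facts are verified in Appendix~\ref{app}.

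\begin{lemma}\label{lem:kernel}
Let $k\ge1$, $x,z\in\bbZ^2$ and $\xi\in\{-1,1\}^2$. Then
\begin{gather}
 p_{k-1}(z-\xi)=p_k(z)\Big(1+\frac{\xi_1z_1}{k}\Big)\Big(1+\frac{\xi_2z_2}{k}\Big),\label{eq:bridge}\\
 p_k(z)+\sqrt k\,\big|p_{k-1}(z-\xi)-p_k(z)\big|\le\frac Ck\,e^{-c|z|^2/k},\label{eq:gauss}\\
 p_{2k}(0)=\frac1{\pi k}+O(k^{-2}),\qquad
 p_{2k}(z)\ge\frac ck\quad\text{if }z\in(2\bbZ)^2,\ |z|\le\sqrt k.\label{eq:local}
\end{gather}
Moreover, for each $c>0$ there is $C$ such that, for $s\in\{\frac12,\frac32\}$,
\begin{equation}\label{eq:smooth}
 \sum_{z\in\bbZ^2}\frac1k\,e^{-c|z|^2/k}\,(1+|x+z|)^{-s}\le C\big(|x|+\sqrt k\big)^{-s}.
\end{equation}
\end{lemma}

Fix $\sfe=\{i,j\}$ and let $X^\sfe=S^i-S^j$, so that $X^\sfe_k$ has law $p_{2k}$. The order of $i$ and $j$ will not matter, because $p_k$ is even. Set $\gamma_\sfe=\pi\hb_\sfe/L$ and $\sigma_\sfe=e^{\gamma_\sfe}-1$, and define
\[
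 U^\sfe_t:=\E\big[e^{\gamma_\sfe\sfL^\sfe_t}\big],\qquad
 M^\sfe_n:=\E\big[e^{\gamma_\sfe\sfL^\sfe_N}\,\big|\,\cF_n\big],\qquad
 \delta^\sfe_n:=\frac{M^\sfe_{n+1}}{M^\sfe_n}-1.
\]
Let $0\le n<N$ and $t=N-n$. Conditioning the telescoping identity
\[
 e^{\gamma_\sfe(\sfL^\sfe_N-\sfL^\sfe_n)}
 =1+\sigma_\sfe\sum_{k=1}^{t}\ind_{\{X^\sfe_{n+k}=0\}}\,e^{\gamma_\sfe(\sfL^\sfe_N-\sfL^\sfe_{n+k})}
\]
on $\cF_{n+1}$ and on $\cF_n$ gives
\begin{equation}\label{eq:delta}
 \delta^\sfe_n=\frac{\sigma_\sfe}{u^\sfe_t(X^\sfe_n)}\sum_{k=1}^tU^\sfe_{t-k}\big(p_{2k-2}(X^\sfe_{n+1})-p_{2k}(X^\sfe_n)\big),
 \qquad
 u^\sfe_t(x):=1+\sigma_\sfe\sum_{k=1}^tU^\sfe_{t-k}\,p_{2k}(x).
\end{equation}
We measure the closeness of two walks by the function
\[
 r(x):=(1+|x|)^{-1/2}.
\]

\begin{lemma}\label{lem:pair}
We have $(1-\hb_\sfe)U^\sfe_N=1+O(1/L)$, and $1\le u^\sfe_t\le C$ for $t\le N$. Furthermore,
\begin{equation}\label{eq:pairbound}
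 |\delta^\sfe_n|\le CL^{-1}\,r(X^\sfe_n)^2,\qquad 0\le n<N.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:local}, $\rho:=\sigma_\sfe\sum_{k=1}^Np_{2k}(0)=\hb_\sfe+O(1/L)$, which is bounded away from $1$. Multiplying out $\prod_{n=1}^N(1+\sigma_\sfe\ind_{\{X^\sfe_n=0\}})$ yields
\[
 U^\sfe_N=\sum_{m\ge0}\sigma_\sfe^m\sum_{\substack{k_1,\dots,k_m\ge1\\k_1+\dots+k_m\le N}}p_{2k_1}(0)\cdots p_{2k_m}(0).
\]
If we require only that each $k_l\le N$, the sum becomes $(1-\rho)^{-1}$. Every term added in this way has some $k_l>N/m$, and $\sum_{N/m<k\le N}p_{2k}(0)\le Cm$. Hence
\[
 0\le(1-\rho)^{-1}-U^\sfe_N\le C\sigma_\sfe\sum_{m\ge1}m^2\rho^{m-1}\le C/L.
\]
This proves the first claim. The second follows from $U^\sfe_{t-k}\le U^\sfe_N\le C$ and $p_{2k}\le C/k$. Finally, two applications of \eqref{eq:gauss} bound the difference in \eqref{eq:delta} by $Ck^{-3/2}e^{-c|x|^2/k}\le C(|x|+\sqrt k)^{-3}$, where $x=X^\sfe_n$. The sum over $k$ is at most $C/(1+|x|)$.
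\end{proof}

\section{Two pairs with one common index}\label{sec:wedge}

In this section we prove two estimates for three walks. Write $\sfe\sim\sff$ if $|\sfe\cap\sff|=1$, and let $\cW_h$ be the set of wedges, that is, of unordered couples $w=\{\sfe,\sff\}$ with $\sfe\sim\sff$. There are $h(h-1)(h-2)/2$ of them.

Fix a wedge with $\sfe=\{i,j\}$ and $\sff=\{i,l\}$, and put $X=S^i-S^j$ and $Y=S^i-S^l$. Its drift and its weight at time $n$ are
\[
 v^w_n:=\E\big[\delta^\sfe_n\delta^\sff_n\,\big|\,\cF_n\big],
 \qquad
 \phi^w_n:=\phi(X_n,Y_n),\quad\text{where}\quad
 \phi(x,y):=\frac{r(x)^3r(y)+r(x)r(y)^3}{L^2}.
\]
By \eqref{eq:delta}, $v^w_n$ is a function of $n$ and $(X_n,Y_n)$. By \eqref{eq:pairbound},
\begin{equation}\label{eq:vphi}
 |v^w_n|\le CL^{-2}\,r(X_n)^2r(Y_n)^2\le C\phi^w_n.
\end{equation}
The reason for the unequal exponents in $\phi$ will be seen in \eqref{eq:pw}.

\subsection{Sums dominated by the weight}

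\begin{lemma}\label{lem:corrector}
We have $\sum_{n=0}^{N-1}\E[\phi^w_n]\le C/L$. If $A=\sum_{m=0}^{N-1}F_m(X_m,Y_m)$ for deterministic functions with $|F_m|\le\phi$, then
\[
 \big|\E[A\mid\cF_{n+1}]-\E[A\mid\cF_n]\big|\le CL^{-2}\,r(X_n)\,r(Y_n),\qquad 0\le n<N.
\]
\end{lemma}

\begin{proof}
For $k\ge1$, the law of $(X_k,Y_k)$ is $P_k(z,z')=\sum_sp_k(s)p_k(s-z)p_k(s-z')$. Its law $P'_k$ given the first steps of the three walks is obtained by replacing each factor $p_k(\cdot)$ with $p_{k-1}(\cdot-\xi)$, where $\xi$ is the corresponding step. Replacing the factors one at a time and using \eqref{eq:gauss}, we get
\[
 \big(P_k+\sqrt k\,|P'_k-P_k|\big)(z,z')
 \le\frac C{k^3}\sum_{s\in\bbZ^2}e^{-c(|s|^2+|s-z|^2+|s-z'|^2)/k}
 \le\frac C{k^2}\,e^{-c(|z|^2+|z'|^2)/k}.
\]
The last bound factorises, so \eqref{eq:smooth} gives, for all $x,y\in\bbZ^2$,
\begin{multline}\label{eq:three}
 \sum_{z,z'}\big(P_k+\sqrt k\,|P'_k-P_k|\big)(z,z')\,\phi(x+z,y+z')\\
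 \le\frac C{L^2}\Big[(|x|+\sqrt k)^{-3/2}(|y|+\sqrt k)^{-1/2}+(|x|+\sqrt k)^{-1/2}(|y|+\sqrt k)^{-3/2}\Big].
\end{multline}
Taking $x=y=0$ shows that $\E[\phi^w_k]\le C/(kL^2)$. Since $\phi^w_0=2/L^2$, the first claim follows.

In the second claim, the terms with $m\le n$ cancel. The term with $m=n+k$ contributes
\[
 \sum_{z,z'}(P'_k-P_k)(z,z')\,F_{n+k}(X_n+z,Y_n+z'),
\]
where $P'_k$ is formed with the steps taken at time $n+1$. Apply \eqref{eq:three}, and then use
\[
 (|y|+\sqrt k)^{-1/2}\le r(y),\qquad\sum_{k\ge1}k^{-1/2}(|x|+\sqrt k)^{-3/2}\le Cr(x),
\]
together with the same inequalities with $x$ and $y$ exchanged.
\end{proof}

\subsection{Positivity of the mean drift}

\begin{lemma}\label{lem:gain}
The number $\kappa_w:=\sum_{n=0}^{N-1}\E[v^w_n]$ satisfies $c/L\le\kappa_w\le C/L$.
\end{lemma}

\begin{proof}
The upper bound follows from \eqref{eq:vphi} and Lemma~\ref{lem:corrector}. For the lower bound, fix $n$ and write $t=N-n$, $X_n=x=(x_1,x_2)$ and $Y_n=y=(y_1,y_2)$. Let $\xi=S^i_{n+1}-S^i_n$. Averaging over the step of $S^j$ turns $p_{2k-2}(X_{n+1})$ into $p_{2k-1}(x+\xi)$. So \eqref{eq:delta} and \eqref{eq:bridge} give
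\[
 \E[\delta^\sfe_n\mid\cF_n,\xi]=-a^\sfe_1(x)\,(\xi_1x_1+\xi_2x_2)+a^\sfe_2(x)\,\xi_1\xi_2x_1x_2,
 \qquad
 a^\sfe_m(x):=\frac{\sigma_\sfe}{u^\sfe_t(x)}\sum_{k=1}^t\frac{U^\sfe_{t-k}\,p_{2k}(x)}{(2k)^m},
\]
and likewise for $\sff$. Given $\cF_n$ and $\xi$, the variables $\delta^\sfe_n$ and $\delta^\sff_n$ are independent. Since $\xi_1,\xi_2,\xi_1\xi_2$ are orthonormal,
\begin{equation}\label{eq:v}
 v^w_n=a^\sfe_1(x)a^\sff_1(y)\,(x_1y_1+x_2y_2)+a^\sfe_2(x)a^\sff_2(y)\,x_1y_1x_2y_2.
\end{equation}

Let $\cG$ be generated by $|x_1|,|y_1|,|x_2|,|y_2|$. The coefficients $a^\sfe_m(x)$ and $a^\sff_m(y)$ are nonnegative and $\cG$-measurable. The vectors $(x_1,y_1)$ and $(x_2,y_2)$ are independent, and remain so given $\cG$. For even $d,d'>0$, conditioning on the first coordinate $s$ of $S^i_n$ gives
\[
 \E\big[x_1y_1;\,|x_1|=d,\,|y_1|=d'\big]
 =dd'\sum_sq_n(s)\big(q_n(s-d)-q_n(s+d)\big)\big(q_n(s-d')-q_n(s+d')\big).
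\]
By unimodality of the binomial coefficients, both differences are nonnegative for $s\ge0$ and nonpositive for $s\le0$. Thus $\E[x_1y_1\mid\cG]\ge0$, and similarly $\E[x_2y_2\mid\cG]\ge0$. Every term of \eqref{eq:v} therefore has nonnegative conditional mean given $\cG$. In particular, $\E[v^w_n]\ge0$ for all $n$.

Now let $1\le n\le N/3$. On the $\cG$-measurable event $\{|x|,|y|\le\sqrt n\}$, the terms with $n\le k\le2n$ show that $a^\sfe_1(x)$ and $a^\sff_1(y)$ are at least $c/(nL)$, by \eqref{eq:local} and Lemma~\ref{lem:pair}. Hence
\[
 \E[v^w_n]\ge\frac c{nL^2}\,\E\Big[\frac{X_n\cdot Y_n}{n};\ |X_n|,|Y_n|\le\sqrt n\Big].
\]
By the central limit theorem, $(X_n,Y_n)/\sqrt n$ converges in law to a Gaussian vector with density proportional to $e^{-(|z|^2+|z'|^2-z\cdot z')/3}$. Symmetrising under $z'\mapsto-z'$, we see that the last expectation tends to a positive multiple of
\[
 \int_{|z|,|z'|\le1}(z\cdot z')\sinh\Big(\frac{z\cdot z'}3\Big)\,e^{-(|z|^2+|z'|^2)/3}\,\mathrm dz\,\mathrm dz'>0.
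\]
So $\E[v^w_n]\ge c/(nL^2)$ for $n_0\le n\le N/3$, where $n_0$ is an absolute constant. Summing over $n$ completes the proof.
\end{proof}

\section{The upper and lower bounds}\label{sec:proof}

We first prove a general estimate, which handles one time step of the whole system. We then apply it at every step to obtain Theorem~\ref{thm:main}.

\subsection{A product of locally dependent factors}

\begin{lemma}\label{lem:product}
Let $\xi^1,\dots,\xi^h$ be independent. Let $(\delta_a)_{a\in I}$ be finitely many centred random variables, where $\delta_a$ is a function of $(\xi^i)_{i\in T_a}$ and $|\delta_a|\le\alpha_a$. Write $a\sim b$ if $a\ne b$ and $T_a\cap T_b\neq\emptyset$. Suppose that $\alpha_a+\sum_{b\sim a}\alpha_b\le\eps\le\frac12$ for every $a$. Then, with an absolute constant $C$,
\[
 \Big|\log\E\prod_{a\in I}(1+\delta_a)-\sum_{\{a,b\}:\,a\sim b}\E[\delta_a\delta_b]\Big|
 \le C\eps\sum_{\{a,b\}:\,a\sim b}\alpha_a\alpha_b.
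\]
\end{lemma}

\begin{proof}
For $J\subseteq I$, let $\E_J$ denote expectation under the probability measure with density proportional to $\prod_{b\in J}(1+\delta_b)$. Order $I$ arbitrarily. Adding the factors one at a time gives
\[
 \log\E\prod_{a\in I}(1+\delta_a)=\sum_{a\in I}\log(1+t_a),\qquad t_a:=\E_{\{b:\,b<a\}}[\delta_a].
\]
Fix $a$. Split $\{b:b<a\}$ into the set $B$ of neighbours of $a$ and the rest $J$, and put $s=\sum_{b\in B}\alpha_b\le\eps$. By independence, $\E_J[\delta_a]=0$. Since $\prod_{b\in B}(1+\delta_b)$ equals $1+\sum_{b\in B}\delta_b+O(s^2)$ and is at least $\frac12$,
\[
 t_a=\frac{\E_J\big[\delta_a\prod_{b\in B}(1+\delta_b)\big]}{\E_J\big[\prod_{b\in B}(1+\delta_b)\big]}
 =\sum_{b\in B}\E_J[\delta_a\delta_b]+O(\eps\alpha_as).
\]
For $b\in B$, deleting the neighbours of $b$ from $J$ changes the density by a factor $1+O(\eps)$ and makes it independent of $\delta_a\delta_b$. Hence $\E_J[\delta_a\delta_b]=\E[\delta_a\delta_b]+O(\eps\alpha_a\alpha_b)$. Finally, $|t_a|\le\eps$ and $t_a=O(\alpha_as)$, so $\log(1+t_a)=t_a+O(\eps\alpha_as)$. Now sum over $a$.
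\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Fix $\theta\in[-1,1]$; no constant below depends on it. For each wedge $w$, define
\[
 A^w:=\sum_{n=0}^{N-1}\big(v^w_n+\theta\phi^w_n\big),
 \qquad
 \delta^w_n:=\E[A^w\mid\cF_{n+1}]-\E[A^w\mid\cF_n].
\]
Consider the positive $\cF_{n+1}$-measurable variables
\[
 D_n:=\prod_{\sfe\in\Pi_h}(1+\delta^\sfe_n)\prod_{w\in\cW_h}\exp\big(\delta^w_n-v^w_n-\theta\phi^w_n\big).
\]
We have $\prod_{n<N}(1+\delta^\sfe_n)=e^{\gamma_\sfe\sfL^\sfe_N}/U^\sfe_N$ and $\sum_{n<N}\delta^w_n=A^w-\E[A^w]$. Therefore
\begin{equation}\label{eq:telescope}
 \E\prod_{n=0}^{N-1}D_n=\frac{\MM}{\prod_\sfe U^\sfe_N}\,\exp\Big(-\sum_w\E[A^w]\Big).
\end{equation}
We claim that, for some $K=K(\hbn,\hbm)$ and all sufficiently small $c_0$,
\begin{equation}\label{eq:step}
 \big|\log\E[D_n\mid\cF_n]+\theta\Phi_n\big|\le K\frac hL\,\Phi_n,
 \qquad\text{where }\Phi_n:=\sum_w\phi^w_n.
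\end{equation}

To prove this, condition on $\cF_n$ and write $r_\sfe=r(X^\sfe_n)\le1$, so that
\[
 \Phi_n=L^{-2}\sum_\sfe\sum_{\sff\sim\sfe}r_\sfe r_\sff^3.
\]
The variables $\delta^\sfe_n$ and $\delta^w_n$ are centred, and each depends only on the next steps of its own two or three walks. By \eqref{eq:pairbound}, \eqref{eq:vphi} and Lemma~\ref{lem:corrector}, they are bounded in absolute value by
\[
 \alpha_\sfe:=CL^{-1}r_\sfe^2
 \qquad\text{and}\qquad
 \alpha_w:=CL^{-2}r_\sfe r_\sff\quad\text{for }w=\{\sfe,\sff\}.
\]
A pair or a wedge shares a walk with $O(h)$ pairs and with $O(h^2)$ wedges. So Lemma~\ref{lem:product} applies to $I=\Pi_h\cup\cW_h$ with $\eps=Ch/L\le\frac12$.

There are three kinds of neighbours. For two pairs, and for two wedges, the inequality $2ab\le a^2+b^2$ gives
\begin{equation}\label{eq:ppww}
 \sum_{\sfe\sim\sff}\alpha_\sfe\alpha_\sff\le C\Phi_n,
 \qquad
 \sum_{w\sim w'}\alpha_w\alpha_{w'}\le Ch^2\sum_w\alpha_w^2\le C\frac{h^2}{L^2}\,\Phi_n.
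\end{equation}
If a pair $\sfg$ shares a walk with the wedge $\{\sfe,\sff\}$, then $\sfg\sim\sfe$ or $\sfg\sim\sff$; this includes the cases $\sfg=\sff$ and $\sfg=\sfe$. Since $r_\sff r_\sfg^2\le r_\sff^3+r_\sfg^3$,
\begin{equation}\label{eq:pw}
 \sum_{w\sim\sfg}\alpha_w\alpha_\sfg
 \le\frac C{L^3}\sum_\sfe\sum_{\sff\sim\sfe}\sum_{\sfg\sim\sfe}r_\sfe r_\sff r_\sfg^2
 \le\frac{Ch}{L^3}\sum_\sfe\sum_{\sff\sim\sfe}r_\sfe r_\sff^3
 =C\frac hL\,\Phi_n.
\end{equation}
The covariances between neighbouring pairs add up to $\sum_wv^w_n$. By \eqref{eq:ppww} and \eqref{eq:pw}, the remaining covariances and the error in Lemma~\ref{lem:product} are $O(h\Phi_n/L)$ in total. Thus
\[
 \log\E\Big[\prod_\sfe(1+\delta^\sfe_n)\prod_w(1+\delta^w_n)\,\Big|\,\cF_n\Big]
 =\sum_wv^w_n+O\Big(\frac hL\,\Phi_n\Big).
\]
Replacing each $1+\delta^w_n$ by $\exp(\delta^w_n)$ changes the left side by $O(\sum_w\alpha_w^2)=O(\Phi_n/L^2)$. This proves \eqref{eq:step}.

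Now take $c_0\le1/K$. For $\theta=Kh/L$, estimate \eqref{eq:step} gives $\E[D_n\mid\cF_n]\le1$ for every $n$, so \eqref{eq:telescope} is at most $1$. For $\theta=-Kh/L$ it gives $\E[D_n\mid\cF_n]\ge1$, so \eqref{eq:telescope} is at least $1$. In both cases $\E[A^w]=\kappa_w+O(h/L^2)$, by Lemma~\ref{lem:corrector}. Hence
\[
 \log\frac{\MM}{\prod_\sfe U^\sfe_N}=\sum_{w\in\cW_h}\kappa_w+O\Big(\frac{h^4}{L^2}\Big).
\]
By Lemma~\ref{lem:pair}, replacing each $U^\sfe_N$ by $(1-\hb_\sfe)^{-1}$ changes the left side by $O(h^2/L)$. By Lemma~\ref{lem:gain}, the sum on the right lies between $c(h^3-3h^2)/L$ and $Ch^3/L$. Since $h^4/L^2\le c_0h^3/L$, we obtain \eqref{eq:main} on choosing $c_0$ small enough. \qed

\appendix

\section{Auxiliary random walk estimates}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
We have $q_k(m)=2^{-k}\binom{k}{(k+m)/2}$ if $|m|\le k$ and $m\equiv k\pmod2$, and $q_k(m)=0$ otherwise. It follows that $q_{k-1}(m\mp1)=q_k(m)(1\pm m/k)$, which is \eqref{eq:bridge}.

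Stirling's formula gives $q_{2k}(0)=(\pi k)^{-1/2}(1+O(1/k))$ and $\max_mq_k(m)\le C/\sqrt k$. For $m\ge0$ in the support of $q_k$,
\[
 1-\frac{2(m+1)}{k}\;\le\;\frac{q_k(m+2)}{q_k(m)}=1-\frac{2(m+1)}{k+m+2}\;\le\;e^{-(m+1)/(k+1)}.
\]
Multiplying these inequalities gives $q_k(m)\le Ck^{-1/2}e^{-cm^2/k}$ for all $m$, and $q_{2k}(m)\ge\frac34q_{2k}(0)$ for even $|m|\le\sqrt k$. This proves \eqref{eq:local} and the bound on $p_k$ in \eqref{eq:gauss}. Since $|z_1|,|z_2|\le k$ on the support of $p_k$, identity \eqref{eq:bridge} yields $|p_{k-1}(z-\xi)-p_k(z)|\le C|z|p_k(z)/k$. The rest of \eqref{eq:gauss} follows after decreasing $c$.

For \eqref{eq:smooth}, put $R=|x|+\sqrt k$. The terms with $|x+z|\ge R/2$ contribute at most $CR^{-s}$. For the other terms we have $|z|+\sqrt k\ge R/2$, and so
\[
 k^{-1}e^{-c|z|^2/k}\le C(|z|+\sqrt k)^{-2}\le CR^{-2}.
\]
Their contribution is at most $CR^{-2}\sum_{|y|<R/2}(1+|y|)^{-s}\le CR^{-s}$, because $s<2$.
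\end{proof}

\begin{thebibliography}{99}

\bibitem{BS}
R.~Boppana and J.~Spencer,
\emph{A useful elementary correlation inequality},
J. Combin. Theory Ser. A \textbf{50} (1989), 305--307.

\bibitem{CN}
C.~Cosco and S.~Nakajima,
\emph{High moments of 2d directed polymers up to quasi-criticality},
arXiv:2503.17232, 2025.

\bibitem{CZ1}
C.~Cosco and O.~Zeitouni,
\emph{Moments of partition functions of 2D Gaussian polymers in the weak disorder regime--I},
Comm. Math. Phys. \textbf{403} (2023), 417--450.

\bibitem{CZ2}
C.~Cosco and O.~Zeitouni,
\emph{Moments of partition functions of 2D Gaussian polymers in the weak disorder regime--II},
Electron. J. Probab. \textbf{29} (2024), paper no.~96.

\bibitem{ET}
P.~Erd\H os and S.~J. Taylor,
\emph{Some problems concerning the structure of random walk paths},
Acta Math. Acad. Sci. Hungar. \textbf{11} (1960), 137--162.

\bibitem{Jan}
S.~Janson,
\emph{New versions of Suen's correlation inequality},
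Random Structures Algorithms \textbf{13} (1998), 467--483.

\bibitem{Jas}
R.~Jastrow,
\emph{Many-body problem with strong forces},
Phys. Rev. \textbf{98} (1955), 1479--1484.

\bibitem{Liu}
Z.~Liu,
\emph{Independence threshold for collision times of many planar random walks},
arXiv:2609.21937, 2026.

\bibitem{LX}
Z.~Liu and Z.~Xie,
\emph{Moments comparison inequalities for critical 2d stochastic heat flow, polymers and GMC},
arXiv:2609.12820, 2026.

\bibitem{LZ}
D.~Lygkonis and N.~Zygouras,
\emph{A multivariate extension of the Erd\H os--Taylor theorem},
Probab. Theory Related Fields \textbf{189} (2024), 179--227.

\bibitem{PSV}
G.~C. Papanicolaou, D.~Stroock and S.~R.~S. Varadhan,
\emph{Martingale approach to some limit theorems},
in \emph{Papers from the Duke Turbulence Conference}, Duke Univ. Math. Ser. III, 1977.

\end{thebibliography}
\end{document}
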